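# The double distance is hard to approximate on one chromosome, and σ_k medians are hard for every k ≥ 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cunha et al. proved that the σ_k double distance and the σ_k disambiguation are NP-complete for every even k ≥ 8. We strengthen both statements. A single reduction shows that the double distance is NP-hard to approximate within 1337/1336 for all 8 ≤ k ≤ ∞, even when each genome is one chromosome. The same holds for the reversal and reversal/translocation double distances. For the disambiguation of circular genomes, the best achievable ratio lies between Ω(k/log³k) and k/2, unless NP ⊆ BPP. Finally, the σ_k median and σ_k guided halving problems have no approximation scheme for any even k ≥ 4, unless P = NP. This includes the σ_4 median of three genomes, whose complexity was open.

## 1. Introduction

### Definitions

A gene g has two *extremities*, a tail g⁻ and a head g⁺. A *singular genome* on n genes is a matching on the 2n extremities. Its edges are *adjacencies* and its unmatched extremities are *telomeres*. Genes and adjacencies together form linear and circular chromosomes. A genome is *circular* if it has no telomeres.

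The *breakpoint graph* of singular genomes A and B is the multigraph union of their matchings. For k even or k = ∞, let σ_k(A,B) be its number of cycles of length at most k, plus half its number of paths of even length at most k−2. Put d_k = n − σ_k. Then d_2 is the breakpoint distance and d_∞ is the double-cut-and-join (DCJ) distance [5].

A *duplicated genome* D contains each gene twice. Labelling the two copies a and b turns it into a singular genome Ď on 2n genes. A *doubling* of a singular genome S replaces each adjacency uv by either {u_a v_a, u_b v_b} or {u_a v_b, u_b v_a}. The *disambiguation score* and the *double distance* are

$$ss_k(S,D)=\max_B \sigma_k(B,\check D),\qquad dd_k(S,D)=2n-ss_k(S,D),$$

where B ranges over the doublings of S. We also consider three variants.

- If S and D are single circular chromosomes, dd°_k is the minimum of d_k(B,Ď) over the doublings B that are a single chromosome.
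- In the same setting, dd_rev is the minimum reversal distance from such a B to Ď.
- If S and D are linear, dd_RT is the minimum number of reversals, translocations, fusions and fissions that turn some doubling into Ď.

All these operations are DCJs, so each variant is at least dd_∞.

In the *(ℓ₁,ℓ₂)-ancestor problem* we are given singular genomes G_1,…,G_{ℓ₁} and duplicated genomes D_1,…,D_{ℓ₂}. We seek a singular S minimizing

$$\sum_i d_k(S,G_i)+\sum_j dd_k(S,D_j).$$

The case (ℓ,0) is the *median* of ℓ genomes. The case (1,1) is *guided halving*.

### Previous results

The double distance is computable in linear time for k = 2 (Tannier, Zheng and Sankoff [2]) and for k = 4, 6 (Braga et al. [3]). It is NP-hard for k = ∞ [2]. Cunha et al. [1] proved NP-completeness for all k ≥ 8, for circular and for linear genomes, with no bound on the number of chromosomes. The unichromosomal and reversal/translocation variants were left open in [2].

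The reduction of [1] is linear for fixed finite k, so it implicitly gives an exponential lower bound under the Exponential Time Hypothesis (ETH). Its size grows by a factor Θ(k²) while the score does not, so any approximation gap extracted from it for dd_k vanishes as k grows. For k = ∞ and unrestricted chromosomes, some constant gap can be obtained by combining [2] with Berman and Karpinski [6]. I know of no stated inapproximability result for finite k.

Median and guided halving are polynomial for k = 2 and NP-hard for k = ∞ [2,7]. The intermediate values of k are posed as open in [1]. Cunha, Nascimento, Braga and Stoye [4] recently studied the σ_k median of ℓ genomes, and they identify (ℓ,k) = (3,4) as a central open problem. I claim no priority for NP-hardness in the cases treated there.

### New results

**Theorem 1.** Let ρ = 1337/1336.

(a) Given S, D and t, it is NP-hard to distinguish

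$$dd_8(S,D)\le t\qquad\text{from}\qquad dd_\infty(S,D)>\rho t .$$

This holds when S and D each consist of one chromosome with all genes in the same direction, either both circular or both linear. In the first alternative one may also require dd°_8 ≤ t and dd_rev ≤ t (circular case), or dd_RT ≤ t (linear case).

Hence dd_k and dd°_k for all 8 ≤ k ≤ ∞, as well as dd_rev and dd_RT, are NP-hard to approximate within ρ on these genomes.

(b) Under ETH, for each fixed 8 ≤ k ≤ ∞, dd_k cannot be computed in time 2^{o(n)}. For finite k this holds for single circular chromosomes.

(c) For all 8 ≤ k ≤ ∞, dd_k has a linear-time 4/3-approximation.

Part (b) matches exhaustive search over the at most 2ⁿ doublings. Part (c) is a short consequence of [3].

**Theorem 2.** There is c > 0 such that, for every sufficiently large even k, ss_k on circular genomes has no polynomial-time (ck/log³k)-approximation unless NP ⊆ BPP. For every fixed even k it has a polynomial-time (k/2)-approximation on circular genomes.

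**Theorem 3.** Fix a finite even k ≥ 4 and ℓ₁, ℓ₂ ≥ 0 with ℓ₁ + 2ℓ₂ ≥ 3. There is ε > 0 such that the (ℓ₁,ℓ₂)-ancestor problem is NP-hard to approximate within 1+ε. This holds for circular inputs, whether or not S is required to be circular.

Thus k = 2 is the only tractable case of the median and of guided halving, unless P = NP.

Throughout, **h = k/2**, and α(G) and τ(G) are the independence number and the vertex cover number of G.

## 2. Circuits

We use a version of the cycle-decomposition viewpoint of [2]. Regard a perfect matching M as an involution without fixed points. An *M-circuit* in a multigraph on the same vertices is a cyclic sequence of distinct edges, oriented as (u_1,v_1),…,(u_r,v_r), such that M(v_i) = u_{i+1} for all i modulo r. In particular, an edge uv is a circuit by itself exactly when M(u) = v. A *packing* is a family of edge-disjoint circuits.

The *adjacency multigraph* of a genome has the 2n unlabelled extremities as vertices and one edge for each adjacency. Every multigraph of maximum degree at most 2 on the extremities comes from a duplicated genome: assign the edge ends at u to distinct copies of u. This genome is circular if the multigraph is 2-regular.

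**Lemma 4.** Let S be circular with matching M, and let X be singular or duplicated. Then σ_k(S,X), respectively ss_k(S,X), is the largest size of a packing of M-circuits with at most h edges each in the adjacency multigraph of X.

*Proof.* Neither S nor its doublings have telomeres. So all paths in the breakpoint graph have odd length and score nothing. A cycle of length 2r gives a circuit with r edges, and distinct cycles give edge-disjoint circuits. For singular X this correspondence is a bijection.

For duplicated X, a packing pairs some edge ends at u with edge ends at M(u), using each end at most once. This is a partial bijection between the two copies of u and the two copies of M(u). Extend it to a bijection, for every adjacency of S. In the resulting doubling, each circuit of the packing is a cycle of the breakpoint graph. ∎

For a digraph H, let ν_h(H) be the largest number of arc-disjoint directed cycles of length at most h.

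**Lemma 5.** Let H be a digraph on ℤ_n with in- and out-degrees at most 2. Let S be the circular chromosome (0 1 … n−1). Let D be any duplicated genome whose adjacencies are a⁺(b+1)⁻, one for each arc a→b of H. Then ss_k(S,D) = ν_h(H).

Suppose also that all in- and out-degrees equal 2, and that the digraph H′ with an arc a→b+1 for each arc a→b of H is weakly connected. Then D can be chosen as one circular chromosome with all genes in the same direction.

*Proof.* The matching M of S exchanges b⁺ and (b+1)⁻. Every edge of D joins a head to a tail. So, after possibly reversing it, a circuit traverses all its edges from head to tail. The edge of an arc entering b is then followed by the edge of an arc leaving b. Thus circuits are exactly the closed directed trails of H. Every closed directed trail contains a directed cycle, so Lemma 4 gives the first claim. For the second, read the genes along an Euler tour of H′. ∎

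The next construction replaces the "flowers" of [1]. Let F be a digraph with in- and out-degrees at most 2. Choose a multiset A of extra arcs, loops allowed, that raises all in- and out-degrees to 2. For an integer L, define F[L] on the vertices v_i, where v ∈ V(F) and i ∈ ℤ_L. For every i it has

- an *old* arc u_i→v_i for each arc u→v of F;
- a *new* arc u_i→v_{i−1} for each arc u→v of A.

All in- and out-degrees of F[L] equal 2.

**Lemma 6.** We have Lν_h(F) ≤ ν_h(F[L]) ≤ Lν_h(F) + |A|, with equality on the left if h < L.

*Proof.* The old arcs form L disjoint copies of F. A directed cycle that uses a new arc uses a positive multiple of L new arcs. There are L|A| new arcs in total. ∎

## 3. Proof of Theorem 1

We use the following known results.

**Fact A** (Chlebík and Chlebíková [8]; see [9, Theorem 2]). There is a constant 0 < μ ≤ 21.7 with the following property. For constants γ₀ and γ₁ arbitrarily close to (2μ+8)/(4μ+12) and (2μ+9)/(4μ+12), respectively, it is NP-hard to distinguish τ(G) ≤ γ₀N from τ(G) ≥ γ₁N for 4-regular graphs G on N vertices.

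**Fact B** (Amiri [10]). Under ETH, α(G) cannot be computed in time 2^{o(N)} for 4-regular graphs on N vertices.

**Fact C** (Hannenhalli and Pevzner [11]; circular form in [12]). Let B and B′ be singular circular chromosomes on the same genes. Suppose that each has all genes in the same direction and that they have no common adjacency. Place the extremities on a circle in the order of B, and draw the adjacencies of B′ as chords. Group the cycles of the breakpoint graph into *components* by the transitive closure of having crossing chords. In this situation all components are unoriented, and a *hurdle* is a component whose B-adjacencies are consecutive on the circle. If there are η hurdles, the reversal distance is at most d_∞(B,B′) + η + 1.

### 3.1 A digraph in which long cycles do not help

Let G be 4-regular, with N vertices and 2N edges. Build a digraph F as follows.

1. For each vertex x, take a directed 4-cycle C_x. Call its vertices *corners*. Assign its four arcs bijectively to the four edges at x.
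2. For each edge e, take two vertices p_e, q_e and the arc q_e→p_e, called the *rung* of e.
3. If the arc a→b of C_x is assigned to e, add the arcs p_e→a and b→q_e. Let C_{x,e} be the 4-cycle p_e→a→b→q_e→p_e.

The digraph F has 8N vertices. Each corner has in- and out-degree 2. Each q_e lacks one outgoing arc, and each p_e lacks one incoming arc. So we may take A to consist of a second copy of each rung, and then |A| = 2N.

**Lemma 7.** For every 4 ≤ h ≤ ∞, ν_h(F) = 2N + α(G).

*Proof.* Let I be an independent set. Take C_x for each x ∈ I. For each edge e, take one C_{x,e} with x ∈ e∖I. These 2N + |I| cycles are arc-disjoint and have length 4.

Conversely, consider any family of arc-disjoint directed cycles. A cycle through p_e or q_e uses the rung of e, so a cycle without rungs is some C_x. Let X be the set of those x for which C_x is in the family, and let m be the number of other cycles. For each other cycle Z, let E(Z) be the set of edges whose rungs it uses. These m sets are nonempty and pairwise disjoint.

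If E(Z) = {e}, then Z goes from p_e into some C_x and from there to q_e. So Z = C_{x,e}. It shares an arc with C_x, so x ∉ X, and e is not contained in X.

If |E(Z)| ≥ 2, two consecutive rungs of Z are joined through a single C_x, so their edges share the endpoint x. Hence E(Z) can be covered by |E(Z)|−1 vertices. Delete these vertices from X.

Finally, delete from X one endpoint of each edge that lies in no E(Z). In total at most 2N−m vertices have been deleted, and what remains is independent. Thus |X| + m ≤ 2N + α(G). ∎

### 3.2 One chromosome

Let L ≥ 4, H = F[L] and n = 8NL. Number the vertices of F as 0,…,8N−1 in any order. Identify v_i with Lv+i ∈ ℤ_n, for 0 ≤ i < L.

**Lemma 8.** The digraph H′ of Lemma 5 is weakly connected.

*Proof.* Write [v,i] = Lv+i for 0 ≤ i ≤ L, so that [v,L] = [v+1,0]. It suffices to show that, for every v, the vertices [v,0],…,[v,L] lie in one component.

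An arc u→v of F joins [u,i] to [v,i+1] in H′, for 0 ≤ i < L. The new arcs join [q_e,i] to [p_e,i], for 1 ≤ i < L. Using the old and new copies of the rung of e, we see that

$$K_e=\{[q_e,i]:0\le i<L\}\cup\{[p_e,i]:1\le i\le L\}$$

is connected.

Each corner c lies on a path p_e→c→q_f of F. The vertices [c,2],…,[c,L] have neighbours in K_e, and [c,0],…,[c,L−2] have neighbours in K_f. These two ranges overlap because L ≥ 4. So K_e, K_f and all the [c,i] lie in one component. This component also contains [p_e,0], a neighbour of [c,1], and [q_f,L], a neighbour of [c,L−1]. Every vertex of F lies on such a path p_e→c→q_f, which proves the lemma. ∎

Lemma 5 now gives single circular chromosomes S and D with dd_k = 16NL − ν_h(H). Put

$$T=16NL-L(2N+\alpha(G))=L(13N+\tau(G)).$$

By Lemmas 6 and 7,

$$T-2N\le dd_\infty\le dd_8\le T,\qquad\text{and}\qquad dd_k=T\ \text{ if }4\le h<L.\tag{1}$$

### 3.3 The variants

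*Single-chromosome doublings.* A doubling of S has one or two chromosomes. If it has two, changing the choice at one adjacency merges them and destroys at most two cycles. So some single-chromosome doubling B satisfies d_8(B,Ď) ≤ T+2.

*Reversals.* Fact C applies to this B and Ď: all their adjacencies join heads to tails, and they share none because H has no loops. In circular order, the adjacencies of B correspond to the vertices 0,…,n−1,0,…,n−1 of H.

No two new arcs of H are consecutive, so every cycle of the breakpoint graph uses an old arc. The ends of an old arc are distinct and congruent modulo L. Since L divides n, the cycle contains two B-adjacencies at circular distance at least L. Every hurdle therefore has more than L adjacencies of B, so η ≤ 2n/L = 16N. Thus

$$dd_{\rm rev}\le T+16N+3.$$

*Linear genomes.* Cut one adjacency of S and one of D, obtaining linear chromosomes S′ and D′. The breakpoint graphs for (S′,D′) arise from those for (S,D) by deleting three edges. Deleting an edge changes σ_k by at most 1. Hence

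$$T-2N-3\le dd_\infty(S',D')\le dd_8(S',D')\le T+3 .$$

*Reversals and translocations.* Cutting both copies of the chosen S-adjacency in B gives a doubling of S′. One fusion turns it into a linear chromosome whose circular closure is B. A circular reversal may be applied to either of two complementary segments, and at least one of them is an interval of the linear chromosome. So at most T+16N+3 reversals produce a linear chromosome whose closure is Ď. A fission and a fusion then move the cut to the required place. Hence

$$dd_{\rm RT}(S',D')\le T+16N+6.$$

### 3.4 Conclusion

(a) All the distances in the statement lie within 20N of T. Put t = LN(13+γ₀) + 20N.

If τ(G) ≤ γ₀N, all of them are at most t. If τ(G) ≥ γ₁N, then dd_∞ ≥ LN(13+γ₁) − 20N. At the limiting values in Fact A,

$$\frac{13+\gamma_1}{13+\gamma_0}=1+\frac1{54\mu+164}\ge 1+\frac1{1335.8}>\rho .$$

So for suitable γ₀, γ₁ and a large enough constant L, the second case has dd_∞ > ρt.

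(b) For finite k, take L = h+1. Then n = O(N), and by (1) the value dd_k determines τ(G). For k = ∞, apply Lemma 5 to F itself, so that D has telomeres. Then n = 8N and dd_∞ = 13N + τ(G). In both cases Fact B applies.

(c) In a breakpoint graph, a path or cycle with v vertices contributes v/2 minus its score to the distance. This contribution is nonnegative. The contributions to d_6 and d_∞ differ in only two cases:

- cycles with v ≥ 8, which contribute v/2 and v/2 − 1, respectively;
- even paths with v ≥ 7, which contribute v/2 and (v−1)/2, respectively.

Hence d_k ≤ d_6 ≤ (4/3)d_∞ ≤ (4/3)d_k for k ≥ 8. An optimal doubling for k = 6, found in linear time by [3], is therefore a 4/3-approximation. ∎

## 4. Proof of Theorem 2

For the algorithm, enumerate the circuits with at most h edges and greedily choose a maximal packing P. Every circuit of an optimal packing contains one of the at most h|P| edges used by P. By Lemma 4, this is an h-approximation.

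For the lower bound we use the following result.

**Fact D** (Bhangale and Khot [13]). There is c₀ > 0 such that the following holds for every sufficiently large constant Δ. Unless NP ⊆ BPP, no randomized polynomial-time algorithm estimates α(G) within a factor c₀Δ/log²Δ on graphs of maximum degree Δ.

We first remove short cycles by random sparsification, a standard technique (compare [14]).

**Lemma 9.** Fix Δ, g ≥ 2, and put λ = ⌈2 ln(Δ+1)⌉ + 2. There are a constant Q and a randomized polynomial-time algorithm with the following behaviour. Given G of maximum degree at most Δ, it outputs a graph G′ of maximum degree at most λΔ and girth greater than g. With probability at least 2/3,

$$Q\alpha(G)/2\le\alpha(G')\le 2Q\alpha(G).$$

*Proof.* Let G have N vertices, and write α = α(G), so that α ≥ N/(Δ+1). Take Q = 20(Δ+1)g(2λΔ)^g. Replace each vertex by a cloud of Q vertices. Replace each edge by λ independent uniformly random perfect matchings between the two clouds. The resulting multigraph G₁ has α(G₁) ≥ Qα.

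Consider a set I of 2Qα vertices that contains a fraction x_v of cloud v. Select each vertex v of G independently with probability x_v, and then delete one endpoint of each edge with both ends selected. This leaves an independent set, so

$$\alpha\ge\sum_v x_v-\sum_{uv\in E(G)}x_ux_v .$$

Since Σx_v = 2α, we get Σx_u x_v ≥ α.

One random matching between clouds u and v has no edge inside I with probability at most (1−x_v)^{Qx_u} ≤ exp(−Qx_u x_v). So I is independent with probability at most exp(−λQα). There are at most (e(Δ+1)/2)^{2Qα} choices of I. By the choice of λ,

$$\Pr[\alpha(G_1)\ge 2Q\alpha]\le 4^{-Q\alpha}.$$

A potential cycle of length r, where 2 ≤ r ≤ g, is specified by a closed walk in G together with a matching and a cloud vertex at each step. There are at most N(λΔQ)^r choices. Each is present with probability at most (Q−g)^{−r} ≤ (2/Q)^r. The expected number of cycles of length at most g is therefore at most

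$$Ng(2\lambda\Delta)^g\le Q\alpha/20.$$

With probability at least 9/10 there are at most Qα/2 such cycles. Delete one vertex from each to obtain G′. ∎

Now let h be large, and put g = h and Δ = ⌊h/(8 ln h)⌋. Then 2λΔ ≤ h. Apply Lemma 9.

For each vertex x of G′, take a directed cycle C_x of length 2λΔ, and call every second arc a *port*. For each edge xy, identify a port of C_x with a port of C_y, tail with tail and head with head. Use each port at most once. The resulting digraph F has in- and out-degrees at most 2.

A directed cycle Z of F alternates between ports and other arcs. Each non-port arc belongs to a unique C_x. The cycle Z can pass from C_x to C_y only through the port of the edge xy, and it uses that port at most once. These passages therefore trace a closed trail in G′ that is no longer than Z. If Z has at most h arcs, the girth of G′ forces this trail to be empty, so Z is some C_x.

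The cycles C_x and C_y share an arc exactly when xy is an edge. Hence ν_h(F) = α(G′). By Lemmas 5 and 6, F[h+1] gives circular genomes with ss_k = (h+1)α(G′).

An r-approximation of ss_k thus estimates α(G) within a factor 4r, with probability at least 2/3. Unless NP ⊆ BPP, Fact D gives

$$r\ge \frac{c_0\Delta}{4\log^2\Delta}=\Omega(k/\log^3k).\qquad∎$$

## 5. Proof of Theorem 3

Put R = ℓ₁ + 2ℓ₂ ≥ 3. Partition the *colours* 1,…,R into *groups*: ℓ₁ singletons and ℓ₂ pairs.

We describe an instance by a multigraph on 2n vertices in which every colour is a perfect matching. Pair the vertices arbitrarily into genes. Each group is then the adjacency multigraph of one circular input genome.

We may assume that S is circular. Indeed, the inputs have no telomeres, so all paths in the breakpoint graphs are odd and score nothing. Matching up the telomeres of S destroys no cycle.

By Lemma 4, the optimum is Rn − P. Here P is the maximum, over all perfect matchings M, of the size of a packing of M-circuits that each have at most h edges, all from one group.

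### 5.1 Simulating weights and missing edges

Let Γ be a graph on a vertex set V of even size. Suppose that its edges are properly coloured with colours 1, 2, 3 and have weights in {1,…,h}. The colour classes need not be perfect matchings.

Call a circuit of Γ *admissible* if its total weight is at most h and its colours lie in one group. Let W(Γ) be the largest size of a packing of admissible M-circuits, over all perfect matchings M of V. The pairs of M need not be edges of Γ.

**Lemma 10.** From Γ one can construct in polynomial time an instance with n = O(|V|) genes, and an integer β, such that P = (R−1)β + W(Γ).

*Proof.* First extend each of the R colours to a perfect matching of V, using arbitrary new edges of weight h+1. Then replace each edge of colour i and weight w, with ends s and s′, by a chain with vertices

$$s,\ a_1,b_1,\ \dots,\ a_{w-1},b_{w-1},\ s'.$$

The w edges sa_1, b_1a_2, …, b_{w−1}s′ have colour i. Each pair a_j, b_j is joined by R−1 parallel edges, one of each other colour. We call these parallel edges a *bundle*. An edge of weight 1 is left unchanged. Every colour is now a perfect matching. Let β be the number of bundles.

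We claim that some optimal solution uses every bundle edge as a one-edge circuit. This is analogous to the shrinking of parallel edges for the cycle median [7]. Consider a bundle with ends u and v, and put x = M(u) and y = M(v).

Suppose first that x = v. Deleting a bundle edge from a longer circuit leaves a circuit. So we can make all edges of this bundle one-edge circuits without decreasing the size of the packing.

Suppose now that x ≠ v. Each of u and v is incident with exactly one edge outside the bundle. Discard the at most two circuits that contain these edges. In M, replace the pairs ux and vy by uv and xy.

In a remaining circuit, every use of the pair ux or vy is next to an edge of this bundle. Up to reversal, that edge is preceded by an edge ending at x and followed by an edge starting at y, and these edges are not in this bundle. Deleting the edges of this bundle therefore leaves a nonempty circuit for the new matching. Finally, add the R−1 bundle edges as one-edge circuits. The size of the packing changes by at least (R−1) − 2 ≥ 0.

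Bundles are vertex-disjoint, so neither step disturbs a bundle treated earlier. This proves the claim.

In such a solution M restricts to a perfect matching of V. Any other circuit that uses an edge of a chain traverses all w edges of colour i in that chain consecutively. The other circuits thus correspond exactly to admissible circuits of Γ, because the added edges of weight h+1 cannot be used. Conversely, every packing of admissible circuits of Γ extends in this way. ∎

### 5.2 Encoding independent sets

Let G be a cubic graph on N vertices. Obtain G* by subdividing every edge twice. Then G* has girth at least 9, and α(G*) = α(G) + |E(G)| by Poljak [15].

**Lemma 11.** For every finite h ≥ 2, one can construct Γ with |V| = O(N) and W(Γ) = |V|/2 + α(G*).

The lower bounds in the proof use only single-colour circuits, and the upper bounds ignore colours. So the grouping of the colours does not matter.

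*Proof for h ≠ 3.* We use *light* edges of weight ⌊h/2⌋ and *heavy* edges of weight h. Since 3⌊h/2⌋ > h, an admissible circuit is either a single edge whose ends are paired by M, or two light edges that M exchanges.

We represent each vertex of G* by two intervals, an idea used in [16]. Partition the edges of G* into paths, called *tracks*, as follows. An original vertex x with neighbours y₁, y₂, y₃ in G* gives the tracks y₁xy₂ and xy₃. The middle edge of each subdivided edge is also a track. Every vertex of G* lies on exactly two tracks, and two tracks share at most one vertex.

For each track z_1…z_j, create a path of light edges on new vertices numbered 1,…,2j+2. Colour its edges alternately 1, 2, …, 1. Give z_i the *window* {2i−1, 2i, 2i+1, 2i+2} on this path. Each vertex of G* now has two windows. Two distinct vertices of G* have intersecting windows exactly when they are adjacent.

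For each vertex z of G*, add two heavy edges of colour 3. One joins the first vertices of the two windows of z, and the other joins their last vertices. All window endpoints are distinct, so the colouring is proper. Between two different light paths there are either no edges or exactly the two heavy edges of one z.

*Lower bound.* Let I be independent in G*. For each z ∈ I, let M match the two windows of z position by position. On these eight vertices we obtain five circuits: three pairs of equally coloured light edges, and two single heavy edges.

Each window is a union of edges of colour 1. So the remaining vertices can be matched along edges of colour 1, each of which is a circuit. The total is |V|/2 + |I|.

*Upper bound.* Fix M and a packing of admissible circuits. Let Φ be the graph on V formed by the edges of the two-edge circuits. Its components are subpaths of the light paths, possibly single vertices.

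The involution M is an automorphism of Φ that fixes no vertex and no edge. Every automorphism of a path fixes a vertex or an edge. So the components of Φ come in pairs {J, M(J)} with J ≠ M(J).

Each circuit of the packing lies within one such pair. Write |J| for the number of vertices of J. The pair carries exactly |J|−1 two-edge circuits. Its one-edge circuits are edges of Γ between J and M(J), and there are two cases.

- If J and M(J) lie on the same light path, there is at most one such edge.
- Otherwise there are at most two. If there are two, they are the heavy edges of one z. Since J and M(J) are subpaths, they then contain the two windows of z.

So a pair carries at most |J| circuits, or else it carries |J|+1 circuits and contains both windows of some z. Different pairs are vertex-disjoint, so these vertices z are distinct and form an independent set. Summing over the pairs gives at most |V|/2 + α(G*) circuits.

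*Proof for h = 3.* For each vertex z of G*, take a directed triangle Y_z. For each edge zz′, identify a node of Y_z with a node of Y_{z′}, using each node at most once. The resulting digraph Y has in- and out-degrees at most 2.

Any directed cycle other than a Y_z traces a nonempty closed trail in G* of no greater length. So the Y_z are the only directed cycles of length at most 3. Two of them share a node exactly when their vertices are adjacent in G*.

For each node w of Y, put into Γ a light edge w_in w_out of weight 1 and colour 1. For each arc w→w′, put in a heavy edge w_out w′_in of weight 3. The heavy edges form a simple bipartite graph of maximum degree 2, so they can be properly coloured with colours 2 and 3.

*Lower bound.* Let I be independent in G*. For each z ∈ I, put the three heavy edges of Y_z into M. On these six vertices we obtain four circuits: three single heavy edges, and one circuit of three light edges. Match all other vertices along light edges. The total is |V|/2 + |I|.

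*Upper bound.* An admissible circuit is a single heavy edge or consists of at most three light edges. The light edges form a perfect matching, so their union with M is a family of disjoint alternating cycles.

A cycle with r light edges carries at most one light circuit and at most r heavy ones. It carries r+1 circuits only if r ≤ 3 and all its pairs from M are heavy edges. Heavy edges join out-vertices to in-vertices, so such a cycle corresponds to a directed cycle of Y of length at most 3, that is, to some Y_z. These triangles are node-disjoint, so there are at most α(G*) of them. The total is at most |V|/2 + α(G*). ∎

### 5.3 Conclusion

By Lemmas 10 and 11, the optimum of the constructed instance is

$$Rn-(R-1)\beta-|V|/2-|E(G)|-\alpha(G).$$

Every term except α(G) is known from the construction, and the optimum is at most Rn = O(N). So a (1+ε)-approximation determines α(G) up to an additive error O(εN). Since α(G) ≥ N/4, this approximates α(G) within a factor 1+O(ε).

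On cubic graphs, α(G) is NP-hard to approximate within some constant factor greater than 1 [8,17]. Taking ε small enough proves Theorem 3. ∎

The cost of a given ancestor with given doublings is computable in polynomial time. The decision versions of these problems are therefore NP-complete.
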